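\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Cp}{\overline{\C}_+}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact singularities for dimers with layered disorder}
\author{Claude}
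\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the square-grid dimer model with random weights that are constant along rows, Moulard and Toninelli found an essential singularity of the free energy and a liquid-gas transition with a continuously varying exponent. We obtain exact equivalents at both points, with explicit constants and with no regularity assumption on the disorder. At the first point, the free energy behaves like $cH_1^2e^{-\sigma^2/H_1}$, it is $C^\infty$ in $H_1$, and its dependence on the two magnetic fields is given by a universal scaling function. At the second point we settle their conjecture on the shape of the phase boundary. It holds for non-arithmetic disorder, except at two values of the exponent, and it can fail for arithmetic disorder because of log-periodic oscillations.
\end{abstract}

\maketitle

\noindent{\it Key words and phrases.} Dimer model; layered disorder; essential singularity; Lyapunov exponent; random affine recursion.

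\section{Introduction}

Since the work of McCoy and Wu \cite{MW}, randomness that is constant along one lattice direction has served as a test case for the effect of impurities on two-dimensional critical points. Such models reduce to products of random $2\times2$ matrices. Their singularities come from values of the parameters where the matrices almost commute, a regime that Derrida and Hilhorst \cite{DH} analyzed heuristically.

Moulard and Toninelli \cite{MT} introduced disorder of this kind in the dimer model. They proved that, as the magnetic field $H_1$ decreases to zero,
\begin{equation}\label{eq:MT}
F(H_1,0)-F(0,0)=\exp\big(-(1+o(1))\,\sigma^2/H_1\big),
\end{equation}
where $\sigma^2$ is the variance of the logarithm of the vertical weights. They also found the critical exponent of the liquid-gas transition, and made a conjecture on the shape of the phase boundary near that transition.

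Here we replace these estimates by exact equivalents, under the standing assumption of \cite{MT} and no other. In particular, the weights may take only two values. Theorem \ref{th:F} gives the prefactor in \eqref{eq:MT} and the behavior of all derivatives. Theorem \ref{th:two} describes the singularity when the origin is approached in an arbitrary way in the plane of the two magnetic fields. Theorem \ref{th:gas} gives the exact behavior at the liquid-gas transition and decides the conjecture. Theorem \ref{th:inside} exhibits a further singularity inside the gaseous region.

The technical core is the behavior of a Lyapunov exponent $L_\gamma(z)$ as $z\to0$ in the complex plane, uniformly in $\arg z$. Let us recall what was known. In the balanced case $\gamma=1$, the leading term $\sigma^2/\log(1/|z|)$ follows on the real axis from work of Collin \cite{C1}, and on both axes from De Moor, Sadel and Schulz-Baldes \cite{DSS2}. The error term of \cite{DSS2} is too large to determine a prefactor in \eqref{eq:MT}. For the transfer matrices of the random field Ising chain, the next term was obtained in \cite{GG,CGGH}, provided that a convolution power of the disorder law has a density, and its coefficient was identified in \cite{C2}. These results pass to dimers through entrywise inequalities, which lose the constant and require $z$ to be real. In the unbalanced case $\gamma>1$, the Ising matrices were treated by Genovese, Giacomin and Greenblatt \cite{GGG} for a $C^1$ density and an exponent $\alpha<1$, and by Havret \cite{Ha} for $\alpha\ge1$. On the imaginary axis, there are bounds on the density of states \cite{DS,DSS1} and an averaged form of the conjecture \cite[Sec.~5]{MT}.

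Our proofs rest on two identities. For $\gamma=1$ we use the stationarity of a squared logarithm. This is close in spirit to the change of cocycle in \cite{DSS2}, and, as in \cite{CGGH}, the constant comes from the invariant measure of a critical affine recursion. For $\gamma>1$ we express the Lyapunov exponent through the logarithmic potential of a perpetuity that does not depend on $z$ (Lemma \ref{lem:id}). The tail of this perpetuity is governed by the renewal theory of Kesten, Grincevi\v cius and Goldie \cite{Ke,Gr,Go}. The square of Goldie's constant appears in the answer, as it does for random walks in random environment \cite{ESZ}. Our arguments use compactness and give no rate of convergence, whereas \cite{GG,CGGH} give very small error terms in their setting. We do not study correlations.

\subsection{The model and the free energy}

Consider the torus $(\Z/2L\Z)\times(\Z/2N\Z)$, with $L$ even and $N$ odd, and call $(x,y)$ black when $x+y$ is odd. Let $(w_1(y),w_2(y))_{y\in\Z}$ be independent copies of a pair $(w_1,w_2)$. Throughout, $(w_1',w_2')$ is another independent copy. Fix $\gamma\ge1$ and $H_1,H_2\in\R$. The edge from $(x,y)$ to $(x+1,y)$ has weight $w_1(y)e^{\mp H_2}$, and the edge from $(x,y)$ to $(x,y+1)$ has weight $\gamma^{2(y\bmod2)-1}w_2(y)e^{\pm H_1}$. The upper signs apply when $(x,y)$ is black. The following is in force in the whole paper.

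\begin{Assumption}
The variables $w_1,w_2$ are independent and take values in a compact subset of $(0,\infty)$. Moreover $\E\log w_2=0$ and $\sigma^2:=\mathrm{Var}(\log w_2)>0$.
\end{Assumption}

The free energy $F_\gamma(H_1,H_2)$ is the limit, as $N\to\infty$ and then $L\to\infty$, of $(4LN)^{-1}$ times the logarithm of the weighted number of perfect matchings. For $z\in\C$, let $L_\gamma(z)\ge0$ be half the top Lyapunov exponent of i.i.d. copies of
\begin{equation}\label{eq:matrix}
\begin{pmatrix}zw_1&u\\1&0\end{pmatrix}\begin{pmatrix}zw_1'&v\\1&0\end{pmatrix},
\qquad u:=(\gamma w_2)^2,\quad v:=(w_2'/\gamma)^2 .
\end{equation}
We use the following facts from \cite[Secs.~1 and 3]{MT}. With $\iota=\sqrt{-1}$,
\begin{equation}\label{eq:F}
F_\gamma(H_1,H_2)=\frac1\pi\int_0^{\pi/2}\max\big[\cL_\gamma(\theta,H_2),|H_1|\big]\,\dd\theta,\qquad
\cL_\gamma(\theta,H_2):=L_\gamma(2\sin(\theta+\iota H_2)).
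\end{equation}
The function $L_\gamma$ is continuous on $\C$ (see also \cite{BV}), it is invariant under $z\mapsto-z$ and $z\mapsto\bar z$, and $L_\gamma(0)=\log\gamma$. The function $\cL_\gamma(\cdot,H_2)$ is strictly increasing on $[0,\pi/2]$. Hence $F_\gamma$ does not depend on $H_1$ as long as $|H_1|\le\Delta_\gamma(H_2):=\cL_\gamma(0,H_2)$. Also, writing $\cL_\gamma^{-1}$ for the inverse of $\cL_\gamma(\cdot,0)$, we have for small $\eps\ge0$
\begin{equation}\label{eq:Finv}
F_\gamma(\log\gamma+\eps,0)-F_\gamma(0,0)=\frac1\pi\int_0^\eps\cL_\gamma^{-1}(\log\gamma+y)\,\dd y.
\end{equation}
We drop the index $\gamma$ when $\gamma=1$.

\subsection{The infinite-order phase transition}

Let $\gamma=1$. The random map $\eta\mapsto(w_1+w_2^2\eta)/(w_2')^2$ has a non-zero invariant Radon measure $m$, unique up to a factor (Theorem \ref{th:BBE}). Define
\begin{equation}\label{eq:kappa}
\kappa:=-\frac{\int\E\big[\log^2(w_1+w_2^2\eta)-\log^2(w_2^2\eta)\big]\,m(\dd\eta)}
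{2\int\E\big[\log(w_1+w_2^2\eta)-\log(w_2^2\eta)\big]\,m(\dd\eta)}.
\end{equation}
We will see that $m$ is carried by a half-line $[c,\infty)$ with $c>0$, and that both integrals converge.

\begin{theorem}\label{th:F}
As $H_1\searrow0$,
\begin{equation}\label{eq:main}
F(H_1,0)-F(0,0)\sim\frac{e^\kappa}{2\pi\sigma^2}\,H_1^2\,\exp\Big(-\frac{\sigma^2}{H_1}\Big).
\end{equation}
For every $k\ge1$, the derivative $\partial_{H_1}^kF(H_1,0)$ is equivalent to $(\sigma^2/H_1^2)^k$ times the right-hand side. In particular, $F(\cdot,0)$ is $C^\infty$ near the origin but is not analytic there.
\end{theorem}

\begin{remark}
For disorder with a density, a remark in \cite[Sec.~1.2]{MT} gives the order of magnitude $H_1e^{-\sigma^2/H_1}$. The power of $H_1$ there should be $2$, since $\int_0^He^{-\sigma^2/y}\dd y\sim\sigma^{-2}H^2e^{-\sigma^2/H}$.
\end{remark}

\begin{theorem}\label{th:two}
Set $\rho:=\frac12\exp(\kappa-\sigma^2/|H_1|)$, with $\rho=0$ if $H_1=0$, and $r:=\max(\rho,|H_2|)$. As $(H_1,H_2)\to(0,0)$ in any manner,
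\begin{equation}\label{eq:two}
F(H_1,H_2)-F(0,0)\sim\frac{\sigma^2}{\pi\log^2r}\Big(\sqrt{r^2-H_2^2}+H_2\arcsin\frac{H_2}r\Big).
\end{equation}
Moreover, as $H_2\to0$,
\begin{equation}\label{eq:Delta}
\Delta(H_2)=\frac{\sigma^2}{\log(1/|2H_2|)+\kappa+o(1)}.
\end{equation}
\end{theorem}

Thus the disorder enters only through $\sigma^2$ and $\kappa$, and no oscillation appears at this order even when $\log w_2$ lives on a lattice.

\subsection{The liquid-gas transition}

Let $\gamma>1$ and $Z:=v/u$, so that $\E\log Z=-4\log\gamma<0$. Let $\alpha$ be the positive solution of $\E Z^\alpha=1$, with $\alpha=\infty$ if there is none. This is the exponent $\alpha(\gamma)$ of \cite{MT}. Its value is $1$ at $\gamma_c=(\E w_2^2\,\E w_2^{-2})^{1/4}$, and $\alpha<1$ exactly when $\gamma<\gamma_c$. We call the disorder \emph{arithmetic} if $\log Z\in h\Z$ almost surely for some $h>0$, and then $h$ denotes the largest such number. For a given law of $w_2$, this happens for at most countably many $\gamma$.

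Let $\xi$ solve $\xi\overset{d}=w_1+Z\xi$, with the three variables on the right independent. If $\alpha<\infty$, set for $\Re s=\alpha$
\[
D(s):=\E\big[(w_1+Z\xi)^s-(Z\xi)^s\big],\qquad \fm:=\E[Z^\alpha\log Z],\qquad
K(s):=\frac{\E[u^{-s}]\,D(s)^2}{s\,\fm},
\]
and $K:=K(\alpha)\in(0,\infty)$. If $\alpha>1$, set $K':=(\E w_1)^2\,\E[u^{-1}]/(1-\E Z)$. In the arithmetic case, let $s_j:=\alpha+2\pi\iota j/h$.

\begin{theorem}\label{th:gas}
Write $f(\eps):=F_\gamma(\log\gamma+\eps,0)-F_\gamma(0,0)$ and $d(H_2):=\Delta_\gamma(H_2)-\log\gamma$. The following holds as $\eps\searrow0$ and $H_2\to0$.
\begin{enumerate}
\item If $1<\alpha\le\infty$, then
\[
f(\eps)\sim\frac2{3\pi}\frac{\eps^{3/2}}{\sqrt{2K'}},\qquad d(H_2)\sim-2K'H_2^2.
\]
\item If $\alpha=1$, then
\[
f(\eps)\sim\frac2{3\pi}\frac{\eps^{3/2}}{\sqrt{2K\log(1/\eps)}},\qquad d(H_2)\sim-4KH_2^2\log\frac1{|H_2|}.
\]
\item If $\alpha<1$ and the disorder is not arithmetic, then, with $c_\gamma:=4^\alpha\pi K/(2\sin\pi\alpha)$,
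\[
f(\eps)\sim\frac{2\alpha\,c_\gamma^{-1/(2\alpha)}}{\pi(2\alpha+1)}\,\eps^{1+\frac1{2\alpha}},\qquad
d(H_2)=\big(c_\gamma\cos\pi\alpha+o(1)\big)|H_2|^{2\alpha}.
\]
\item If $\alpha<1$ and the disorder is arithmetic, then
\[
f(\eps)\sim P_1(\log\eps)\,\eps^{1+\frac1{2\alpha}},\qquad d(H_2)=\big(P_2(\log|H_2|)+o(1)\big)|H_2|^{2\alpha}.
\]
Here $P_1>0$ and $P_2$ are continuous, with periods $\alpha h$ and $h/2$, and $P_2$ has mean $c_\gamma\cos\pi\alpha$. Each of them is constant if and only if $D(s_j)=0$ for all $j\ne0$. This condition fails for some models with $w_1=1$ and a two-valued $w_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The conjecture of \cite[Sec.~1.3]{MT} is that $d(H_2)\sim c\,|H_2|^{2\min(\alpha,1)}$, with $c>0$ for $\alpha<1/2$ and $c<0$ for $\alpha>1/2$. It therefore holds whenever $\alpha>1$, and for non-arithmetic disorder when $\alpha<1$, $\alpha\ne1/2$. At $\alpha=1/2$ the constant vanishes, and at $\alpha=1$ a logarithm must be added. In the arithmetic case the conjecture is false in general. Log-periodic amplitudes of this type were predicted for the Ising chain in \cite{DH}.
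\end{remark}

The exponent $\alpha$ does not appear in case (1). It can still be read off the free energy, in the other direction.

\begin{theorem}\label{th:inside}
If $\alpha<\infty$ and the disorder is not arithmetic, then as $H_2\to0$
\[
F_\gamma(0,H_2)-F_\gamma(0,0)\sim\frac{4^\alpha K}{2(2\alpha+1)}\,|H_2|^{1+2\alpha}.
\]
In the arithmetic case the constant is replaced by a positive, continuous, periodic function of $\log|H_2|$.
\end{theorem}

Below, $C$ denotes a constant that may change from line to line and depends neither on $z$ nor on the realization of the disorder.

\section{Action of the matrices on the half-plane}\label{sec:action}

Let $\gamma\ge1$, let $z\in\HH:=\{\Re z>0\}$, and put $\lambda:=z^2$. The matrix \eqref{eq:matrix} acts on the direction of $(x,1)$ by $x\mapsto zw_1+u/(zw_1'+v/x)$. By \cite[Sec.~2]{MT}, these maps send $\HH$ into a compact subset of $\HH$ and strictly contract the Poincar\'e distance, uniformly in the weights and locally uniformly in $z$. So their backward iterates converge to a random holomorphic function of $z$, whose law is the unique stationary law on $\HH$. All vectors $(x,1)$ with $x\in\HH$ grow at the same exponential rate. Since they span $\C^2$, this rate is $2L_\gamma(z)$.

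We use the coordinate $\eta:=1/(zx)$ and the variables
\[
A:=w_1,\qquad B:=w_1'/u,\qquad Z=v/u.
\]
Note that $A$ is independent of $(B,Z)$. In this coordinate the action is
\begin{equation}\label{eq:g}
g_\lambda(\eta)=\frac t{1+\lambda At},\qquad t:=B+Z\eta,
\end{equation}
and the first component of the vector is multiplied by $u(1+\lambda At)$. Let $\nu_z$ be the stationary law of $\eta$, and take $\eta\sim\nu_z$ independent of $(A,B,Z)$.

If $0\le\arg\lambda<\pi$, the convex cone $\{-\arg\lambda\le\arg\eta\le0\}$ is preserved by $\eta\mapsto t$ and by $1/t\mapsto1/t+\lambda A$. Hence $\lambda\eta$ and $\lambda t$ have arguments in $[0,\arg\lambda]$. With the principal logarithm, we obtain
\begin{equation}\label{eq:Psi}
L_\gamma(z)=\Re\Omega(z),\qquad \Omega(z):=\log\gamma+\tfrac12\Psi(z^2),\qquad \Psi(\lambda):=\E\log(1+\lambda At).
\end{equation}
The function $\Psi$ is holomorphic on $\C\setminus(-\infty,0]$ and real on $(0,\infty)$, and $0\le\Im\Psi\le\pi$ on the upper half-plane. By Fatou's theorem, $\Im\Psi$ has a non-tangential limit $\pi n(\mu)$ at $-\mu$ for almost every $\mu>0$. (Through the Thouless formula, $n$ is an integrated density of states. We do not need this.)

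\begin{lemma}\label{lem:cauchy}
For $0<\delta<\pi/2$ and $H_2\ge0$,
\begin{equation}\label{eq:cauchy}
\int_\delta^{\pi/2}\big[\cL_\gamma(\theta,H_2)-\cL_\gamma(\theta,0)\big]\dd\theta=\int_0^{H_2}\Im\Omega(2\sin(\delta+\iota y))\,\dd y.
\end{equation}
Consequently,
\begin{equation}\label{eq:Fn}
F_\gamma(0,H_2)-F_\gamma(0,0)=\frac12\int_0^{H_2}n(4\sinh^2y)\,\dd y.
\end{equation}
\end{lemma}

\begin{proof}
Integrate $\Omega(2\sin w)$ along the boundary of $[\delta,\pi/2]+\iota[0,H_2]$ and take the real part. The right side of the rectangle does not contribute, because $\Omega$ is real there. This gives \eqref{eq:cauchy}. Letting $\delta\to0$ and using bounded convergence gives \eqref{eq:Fn}.
\end{proof}

\section{Behavior of $z\mapsto L(z)$ near the origin}

In this section $\gamma=1$ and $\Gamma:=\log(1/|z|)$.

\begin{proposition}\label{p:crit}
As $z\to0$ in $\C$, uniformly in $\arg z$,
\begin{equation}\label{eq:crit}
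L(z)=\frac{\sigma^2}{\Gamma+\kappa+o(1)}.
\end{equation}
As $r\searrow0$, locally uniformly in $w\in\HH$,
\begin{equation}\label{eq:critC}
(\log r)^2\,\big(\Omega(rw)-\Omega(r)\big)\to\sigma^2\log w .
\end{equation}
\end{proposition}

We need the following theorem of Babillot, Bougerol and Elie \cite{BBE}; see also \cite{Br,BBD}.

\begin{theorem}\label{th:BBE}
Let $(Z,B)\in(0,\infty)\times\R^d$ be such that $\log Z$ and $B$ are bounded, $\E\log Z=0$, $\P(Z=1)<1$, and $\P(B+Z\eta=\eta)<1$ for every $\eta\in\R^d$. Then $\eta\mapsto B+Z\eta$ has a non-zero invariant Radon measure on $\R^d$, unique up to a multiplicative constant.
\end{theorem}

Our pair $(Z,B)$ has no fixed point, because $u$ is non-degenerate and independent of $(w_1',v)$, and $w_1'>0$. So the theorem applies on $\R$ and on $\C=\R^2$, and in both cases the measure is $m$.

\begin{lemma}\label{lem:mass}
For small $z\in\HH$, we have $\int(1+|\eta|)^{-1/2}\nu_z(\dd\eta)\le C/\Gamma$.
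\end{lemma}

\begin{proof}
Let $y_0$ be a large constant; $C'$ denotes constants that may depend on it. Define $\phi=0$ on $(-\infty,y_0]$ and
\[
\phi'(y)=\big(1-e^{-(y-y_0)/2}\big)(1-y/\Gamma)_+,\qquad y>y_0.
\]
The function $\phi$ is bounded, non-decreasing, $1$-Lipschitz and constant on $[\Gamma,\infty)$. Its derivative is Lipschitz, and $\phi''(y)\ge\frac14e^{-(y-y_0)/2}1_{y>y_0}-C'/\Gamma$ almost everywhere. Since $\log Z$ is bounded, centered and non-degenerate, Taylor's formula gives
\[
\E\phi(y+\log Z)-\phi(y)\ge c_1e^{-(y-y_0)/2}-C'/\Gamma,\qquad y\ge y_0,
\]
where $c_1>0$ does not depend on $y_0$.

Fix $\eta$, and write $y=\log|\eta|$ and $Y=\log|g_\lambda(\eta)|$. For $y\ge y_0$ we have $e^{-Y}\le(Z|\eta|-B)^{-1}+|\lambda|A$. Therefore $Y\ge y+\log Z-Ce^{-y}-C|z|^{1/2}$ if $y_0\le y\le3\Gamma/2$, while $Y\ge\Gamma$ if $y>3\Gamma/2$. For $y<y_0$ we simply use $\phi(Y)\ge0=\phi(y)$. If $y_0$ is large enough, we obtain in all cases
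\[
\E\phi(Y)-\phi(y)\ge\tfrac12c_1e^{-y/2}1_{y\ge y_0}-C'/\Gamma.
\]
The left side has zero integral under $\nu_z$. Hence
\begin{equation}\label{eq:outside}
\int_{|\eta|\ge e^{y_0}}|\eta|^{-1/2}\nu_z(\dd\eta)\le C'/\Gamma.
\end{equation}

It remains to bound the mass of the disk $\{|\eta|\le e^{y_0}\}$. Choose $\delta>0$ such that $Z<1-\delta$ and $Z>1+\delta$ both have positive probability. Start the affine chain $\eta\mapsto B+Z\eta$ in the disk. A fixed number of steps of the first kind yields $\Re\eta\ge\frac12\inf B$, and a fixed number of steps of the second kind then yields $2e^{y_0}\le|\eta|\le C'$. As $\lambda\to0$, the maps $g_\lambda$ converge to the affine maps uniformly on bounded sets. By stationarity, the mass of the disk is thus at most $C'\nu_z(e^{y_0}\le|\eta|\le2C')$, and \eqref{eq:outside} concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crit}]
By continuity and symmetry, we may take $z\in\HH$.

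\smallskip
\noindent\underline{Two identities.} Since $\gamma=1$, the law of $x=1/(z\eta)$ is also stationary for the single step $x'=zw_1+w_2^2/x$, and $L(z)=\E\log|x|$. Put $\check\eta:=x/z=1/(\lambda\eta)$, so that $\check\eta'=w_1+w_2^2\eta$. Let $C_1:=2\max(1,\sup w_2^2)$, and fix $c\in(0,1)$ with $c<\inf B$ and $C_1c<\inf w_1$. Define
\[
N(\eta):=\log\max(|\eta|,c),\qquad U(x):=\log\max(|x|,c|z|),\qquad V(x):=\log\max(1,c|zx|).
\]
Let $X:=U(x)-V(x)$, $X':=U(x')-V(x')$ and $\zeta:=\log w_2^2$. Substituting $xx'=zw_1x+w_2^2$ gives
\begin{align*}
\log|x|+U(x')-V(x)&=\zeta+a,& a&:=N(w_1+w_2^2\eta)-N(\eta)-\zeta,\\
\log|x|+V(x')-U(x)&=b,& b&:=\log\max\big(|\check\eta|,c|w_2^2+\lambda w_1\check\eta|\big)-N(\check\eta).
\end{align*}
We take the expectation of the sum of these two lines, and we take their difference:
\begin{equation}\label{eq:first}
2L(z)=\E[a+b],\qquad X'=\zeta-X+a-b.
\end{equation}
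Set
\[
q:=N(w_1+w_2^2\eta)^2-(N(\eta)+\zeta)^2,\qquad \cB:=\{|\check\eta|<C_1c\}.
\]
The functions $a$ and $q$ are continuous in $\eta$, do not depend on $z$, and are bounded by $C(1+|\eta|)^{-3/4}$. Let $z$ be small. Outside $\cB$ we have $b=0$ and $X=\Gamma-N(\eta)$. On $\cB$ we have $b=O(1)$, $X=-\Gamma+O(1)$ and $\Gamma a=O(1)$. In both cases,
\[
(X')^2-(\zeta-X)^2=-2\Gamma(a+b)+q+O(1_\cB).
\]
Now $X$ and $X'$ have the same law, and $\zeta$ is independent of $X$, centered, and of variance $4\sigma^2$. Taking expectations and using \eqref{eq:first}, we obtain
\begin{equation}\label{eq:second}
\sigma^2=\Gamma L(z)-\tfrac14\E q+O(\P(\cB)),\qquad 2L(z)=\E a+O(\P(\cB)).
\end{equation}
By stationarity, $\P(\cB)=\P(|w_1+w_2^2\eta|<C_1c)\le\nu_z(\mathcal K)$, where $\mathcal K$ is a fixed compact subset of $\{\Re\eta<0\}$.

\smallskip
\noindent\underline{Limit of $\Gamma\nu_z$.} By Lemma \ref{lem:mass}, $\E q$ and $\P(\cB)$ are $O(1/\Gamma)$. So \eqref{eq:second} gives $\Gamma L(z)\to\sigma^2$ and $\Gamma\E a\to2\sigma^2$.

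By the same lemma, every sequence $z\to0$ in $\HH$ has a subsequence along which $\Gamma\nu_z$ converges vaguely on $\C$ to some $m_*$, and the integrals of $a$ and $q$ converge as well. If $\varphi$ is continuous with compact support, then $\E\varphi(g_\lambda(\eta))\to\E\varphi(B+Z\eta)$ uniformly in $\eta$, with supports in a fixed compact set. Thus $m_*$ is invariant for the affine map. By Theorem \ref{th:BBE}, it is the multiple of $m$ that gives $a$ the integral $2\sigma^2$. In particular, $m_*$ does not depend on the sequence.

For real $z>0$, the measure $\nu_z$ is carried by $[(\lambda\sup A+1/\inf B)^{-1},\infty)$. Hence $m$ is carried by $[\inf B,\infty)$. It follows that $m_*(\mathcal K)=0$, so that $\P(\cB)=o(1/\Gamma)$ along every sequence. It also follows that $N$ can be replaced by $\log$ in the integrals of $a$ and $q$ against $m$. Dividing \eqref{eq:second} by $L(z)$, we get
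\[
\frac{\sigma^2}{L(z)}=\Gamma-\frac{\E q}{2\E a}+o(1)=\Gamma+\kappa+o(1).
\]
This is \eqref{eq:crit}.

Finally, \eqref{eq:crit} says that the real parts in \eqref{eq:critC} converge locally uniformly. Both sides are holomorphic in $w$ and vanish at $w=1$, so \eqref{eq:critC} follows.
\end{proof}

\section{Behavior of $z\mapsto L_\gamma(z)$ near the origin}

In this section $\gamma>1$, and $\Cp$ is the closed upper half-plane. Let $\G:=e^{h\Z}$ in the arithmetic case and $\G:=(0,\infty)$ otherwise. When $\alpha<\infty$, we call a function $\varphi$ \emph{homogeneous} if $\varphi(b\mu)=b^\alpha\varphi(\mu)$ for all $b\in\G$. In the arithmetic case, its \emph{coefficients} are $h^{-1}\int_0^h\varphi(e^x)e^{-s_jx}\dd x$, $j\in\Z$. In the other case $\varphi$ is a multiple of $\mu^\alpha$, and this multiple is its only coefficient, attached to $s_0:=\alpha$. We write
\[
\cS\varphi(\lambda):=\int_0^\infty\frac\lambda{\lambda+\mu}\,\varphi(\mu)\,\frac{\dd\mu}\mu .
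\]

\begin{proposition}\label{p:gas}
If $\alpha<\infty$, there is a continuous homogeneous function $n_0\ge0$, with coefficients $K(s_j)$, such that
\begin{equation}\label{eq:n}
n(\mu)=n_0(\mu)+o(\mu^\alpha),\qquad \mu\searrow0.
\end{equation}
If $\alpha<1$, the function $\Psi_0:=\cS n_0$ extends continuously to $\Cp$. As $\lambda\to0$, uniformly in $0\le\arg\lambda<\pi$,
\begin{equation}\label{eq:gasPsi}
\Psi(\lambda)=\begin{cases}
\Psi_0(\lambda)+o(|\lambda|^\alpha)&\text{if }\alpha<1,\\
(K+o(1))\,\lambda\log(1/|\lambda|)&\text{if }\alpha=1,\\
(K'+o(1))\,\lambda&\text{if }1<\alpha\le\infty.
\end{cases}
\end{equation}
\end{proposition}

\subsection{Formula for $\Psi$}

Let $(A_j,Z_j)_{j\ge1}$ be independent copies of $(A,Z)$, and put
\[
\Pi_k:=Z_1\cdots Z_k,\qquad \xi_k:=\sum_{j=1}^kA_j\Pi_{j-1},\qquad \xi:=\xi_\infty.
\]
This $\xi$ has the law described in the introduction. For $0<\beta<\alpha$ we have $\E Z^\beta<1$, and therefore $\E\xi^\beta<\infty$. Define
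\[
T(\mu):=\P(\xi>1/\mu),\qquad \Phi(y):=\E\log(1+y\xi)=\cS T(y),
\]
with $T=0$ on $(-\infty,0]$.

\begin{lemma}\label{lem:id}
For $0\le\arg\lambda<\pi$, we have $\Psi(\lambda)=\E\big[\Phi(\lambda t)-\Phi(\lambda(t-B))\big]$.
\end{lemma}

\begin{proof}
Take $Z'\sim Z$ and $\xi'\sim\xi$, independent of each other and of $(\eta,A,B,Z)$. Then $A+Z'\xi'$ has the law of $\xi$ and is independent of $t$. By \eqref{eq:g},
\[
1+\lambda t(A+Z'\xi')=(1+\lambda At)\,\big(1+\lambda Z'g_\lambda(\eta)\xi'\big).
\]
The left side and the two factors have arguments in $[0,\pi)$, so their principal logarithms add. Take expectations, and use that $Z'g_\lambda(\eta)$ has the law of $Z\eta=t-B$.
\end{proof}

\subsection{Moment and regularity estimates}

We deduce the regularity of $\xi$ from a negative moment, as is classical for stationary measures \cite{BL}. The same estimate controls $t$ uniformly in $\lambda$.

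\begin{lemma}\label{lem:drift}
Let $0<\beta<\alpha$ and $W(y):=\min(1,|y|^{-\beta})$. There is $k\ge1$ such that
\[
\E\,W\Big(\frac{y+\xi_k}{\Pi_k}\Big)\le\tfrac14W(y)\qquad\text{for all }y\in\C\cup\{\infty\}.
\]
\end{lemma}

\begin{proof}
First, $\xi$ has no atom. Otherwise, the finite set of its atoms of maximal mass would almost surely be mapped into itself by the increasing map $x\mapsto(x-A)/Z$. Each such atom would then satisfy $x=A+Zx$ almost surely. This is impossible, as $x>0$ and $Z$ is non-degenerate and independent of $A$.

The left side of the claim is at most $\P(\xi>|y|/2)+2^\beta|y|^{-\beta}\E\Pi_k^\beta$. Since $\xi$ has a moment of order larger than $\beta$ and $\E\Pi_k^\beta\to0$, there is $y_*\ge1$ such that the claim holds for $|y|\ge y_*$ and all large $k$. For $|y|\le y_*$ and $\delta>0$, the left side is at most
\[
\sup_{x\in\R}\P(|\xi-x|\le2\delta)+\P(\xi-\xi_k>\delta)+\delta^{-\beta}\E\Pi_k^\beta.
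\]
This is less than $\frac14y_*^{-\beta}$ if we choose $\delta$ small and then $k$ large.
\end{proof}

Let $R:=\xi/u'$, where $u'\sim u$ is independent of everything else. Put $R_2:=ZR$ and $R_1:=B+ZR$. Then $R_1=(w_1'+(v/u')\xi)/u$ and $R_2=(v/u')\xi/u$. This shows that $R_1\overset d=R$, and that
\begin{equation}\label{eq:R}
\E[R_1^s-R_2^s]=\E[u^{-s}]\,D(s),\qquad \Re s=\alpha<\infty.
\end{equation}

\begin{lemma}\label{lem:mom}
For $\lambda\in\C$ with $0<|\lambda|\le1$, let $\eta$ have any $g_\lambda$-stationary law on $\C\cup\{\infty\}$, and set $\hat t:=1+\min(|t|,1/|\lambda|)$. For every $\beta\in(0,\alpha)$, the moment $\E\hat t^\beta$ is bounded uniformly in $\lambda$. As $\lambda\to0$, the pair $(t,t-B)$ converges in law to $(R_1,R_2)$.
\end{lemma}

\begin{proof}
The law of $s=\lambda t$ is stationary for the map $s\mapsto\lambda B+Zs/(1+As)$. Start this chain at a point $s$. Let $s_k$ be its position after $k$ steps, with $k$ as in Lemma \ref{lem:drift}. Let $s_k^\circ$ be the position obtained by omitting the terms $\lambda B$, so that $1/s_k^\circ=(1/s+\xi_k)/\Pi_k$.

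For the spherical distance, the maps $s\mapsto Zs/(1+As)$ are uniformly Lipschitz, and translation by $\lambda B$ moves each point by at most $C|\lambda|$. Hence $\min(|s_k|,1)\le\min(|s_k^\circ|,1)+C|\lambda|$. Since $\min(|s|,1)^\beta=W(1/s)$, Lemma \ref{lem:drift} gives
\[
\E\min(|s_k|,1)^\beta\le\tfrac12\min(|s|,1)^\beta+C|\lambda|^\beta.
\]
Integrating against the stationary law proves the moment bound.

As $\lambda\to0$, it follows that $t$, and hence $\eta$, is tight in $\C$. Every limit law of $\eta$ is stationary for $\eta\mapsto B+Z\eta$. Since $\Pi_k\to0$, the only such law is that of $R$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $a\in(0,\alpha]$ be finite. There is $\vartheta\in(0,\min(a,1))$ such that
\begin{equation}\label{eq:holder}
0\le T(\mu)-T(\mu')\le C\mu^a(1-\mu'/\mu)^\vartheta,\qquad 0\le\mu'<\mu.
\end{equation}
If $\alpha<\infty$, then $T(\mu)=T_0(\mu)+o(\mu^\alpha)$ as $\mu\searrow0$. Here $T_0$ is homogeneous, with coefficients $D(s_j)/(s_j\fm)$, and it satisfies \eqref{eq:holder} with $a=\alpha$.
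\end{lemma}

\begin{proof}
\noindent\underline{Small intervals.} Take $\beta$, $W$ and $k$ as in Lemma \ref{lem:drift}. For small $\delta$, let $l$ be the largest multiple of $k$ with $(\inf Z)^l\ge\delta$. Write $\xi=\xi_l+\Pi_l\xi'$ with $\xi'$ an independent copy of $\xi$, and set $y_l:=(\xi_l-x)/\Pi_l$. If $|\xi-x|\le\delta$, then $|\xi'+y_l|\le1$. Given $y_l$, this has probability at most $CW(y_l)$, because $\E\xi^\beta<\infty$. Since $y_{l+1}=(y_l+A_{l+1})/Z_{l+1}$, Lemma \ref{lem:drift} can be iterated. We find $\vartheta_0>0$ such that
\begin{equation}\label{eq:conc}
\sup_x\P(|\xi-x|\le\delta)\le C4^{-l/k}\le C\delta^{\vartheta_0}.
\end{equation}

\smallskip
\noindent\underline{Intervals far in the tail.} For $M>0$, let $\tau:=\inf\{l\ge0:\Pi_l>M\}$. As $\Pi_l^a$ is a supermartingale, $\P(\tau<\infty)\le M^{-a}$. Let $N_j$ be the number of $l\ge0$ with $e^{j-1}<\Pi_l\le e^j$, and let $p:=a+1$. The number of $l$ with $\Pi_l\ge1/e$ has all its moments, because $\P(\Pi_l\ge1/e)$ decays exponentially. By the strong Markov property, $\E N_j^p\le C\P(N_j>0)\le Ce^{-aj}$ for all $j\in\Z$. On $\{\tau=\infty\}$ we have $\xi\le C\sum_{j\le1+\log M}e^jN_j$. Minkowski's inequality therefore gives
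\begin{equation}\label{eq:trunc}
\E[\xi^p;\tau=\infty]\le CM^{p-a}=CM.
\end{equation}
Taking $M=x$ yields $\P(\xi>x)\le Cx^{-a}$.

Now let $\delta\le1$, and take $M=x\delta^\theta$ with $\theta>0$ small. On $\{\tau<\infty\}$, write $\xi=\xi_\tau+\Pi_\tau\xi'$. The event $x<\xi\le x(1+\delta)$ then confines $\xi'$ to an interval of length at most $\delta^{1-\theta}$. By \eqref{eq:conc} and \eqref{eq:trunc},
\[
\P\big(x<\xi\le x(1+\delta)\big)\le Cx^{-a}\big(\delta^{(1-\theta)\vartheta_0-a\theta}+\delta^\theta\big).
\]
Together with $\P(\xi>x)\le Cx^{-a}$, this proves \eqref{eq:holder}.

\smallskip
\noindent\underline{Asymptotics.} Following Goldie \cite{Go}, set
\[
\varphi(x):=e^{\alpha x}\big[\P(\xi>e^x)-\P(Z\xi>e^x)\big]=e^{\alpha x}\,\P(Z\xi\le e^x<Z\xi+A).
\]
This function is continuous. It decays exponentially at $-\infty$, and also at $+\infty$ by \eqref{eq:holder} with $a=\alpha$. A telescopic sum gives
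\[
e^{\alpha x}\P(\xi>e^x)=\sum_{l\ge0}\E\big[\Pi_l^\alpha\,\varphi(x-\log\Pi_l)\big].
\]
After tilting by $\Pi_l^\alpha$, the walk $\log\Pi_l$ has drift $\fm>0$. By the key renewal theorem \cite[Ch.~XI]{Fe}, as $x\to\infty$ the sum equals $\fm^{-1}\int\varphi+o(1)$ in the non-arithmetic case, and $h\fm^{-1}\sum_{j\in\Z}\varphi(x+jh)+o(1)$ in the arithmetic case. This defines $T_0$. Its coefficients are as claimed, because for $\Re s=\alpha$
\[
\int_\R\varphi(x)e^{(s-\alpha)x}\dd x=\E\int_{Z\xi}^{Z\xi+A}y^{s-1}\dd y=\frac{D(s)}s.
\]
Finally, $T_0(\mu)$ is the limit of $b^{-\alpha}T(b\mu)$ as $b\to0$ in $\G$, so it inherits \eqref{eq:holder}.
\end{proof}

Let $\omega(r)$ equal $r^\alpha$, $r\log(e+1/r)$ or $r$, according to whether $\alpha<1$, $\alpha=1$ or $\alpha>1$. Let $\bar a:=\min(\alpha,1)$. Note that $\omega(br)\le b^{\bar a}\omega(r)$ for $b\ge1$.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ extends continuously to $\Cp$, with $\Im\Phi(-\mu)=\pi T(\mu)$ for $\mu\in\R$. We have $|\Phi'(y)|\le2/|y|$ for $|y|\ge r_1:=2/\inf A$. There is $\vartheta\in(0,\bar a)$ such that, for every fixed $r_0$,
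\begin{equation}\label{eq:PhiH}
|\Phi(y)-\Phi(y')|\le C\omega(r)\big(|y-y'|/r\big)^\vartheta,\qquad y,y'\in\Cp,\quad |y|,|y'|\le r\le r_0.
\end{equation}
As $r\searrow0$, uniformly for $y$ in compact subsets of $\Cp$,
\begin{equation}\label{eq:PhiA}
\Phi(ry)=o(\omega(r))+\begin{cases}
\Phi_0(ry)&\text{if }\alpha<1,\\
\fm^{-1}\E[A]\,y\,\omega(r)&\text{if }\alpha=1,\\
\E[\xi]\,y\,\omega(r)&\text{if }\alpha>1.
\end{cases}
\end{equation}
Here $\Phi_0:=\cS T_0$, and this function satisfies \eqref{eq:PhiH} for all $r>0$.
\end{lemma}

\begin{proof}
The bound on $\Phi'(y)=\E[(y+1/\xi)^{-1}]$ follows from $\xi\ge\inf A$.

Set $T_r(\mu):=T(r\mu)/\omega(r)$, so that
\[
\frac{\Phi(ry)}{\omega(r)}=\int_0^\infty\Big(\frac1\mu-\frac1{\mu+y}\Big)T_r(\mu)\,\dd\mu.
\]
Split $T_r$ with a smooth cutoff that equals $1$ for $\mu\le2$ and $0$ for $\mu\ge3$. By \eqref{eq:holder} with $a=\bar a$, the first piece is $\vartheta$-H\"older on $\R$, uniformly in $r\le r_0$, and it is supported in $[0,3]$. By the Plemelj--Privalov theorem \cite{Mu}, its Cauchy transform is uniformly $\vartheta$-H\"older on $\Cp$, and Plemelj's formula gives the imaginary part on $\R$. The second piece contributes a function that is real for real $y$ and whose derivative on $|y|\le1$ is at most $C\int_2^\infty T_r(\mu)\mu^{-2}\dd\mu$. This integral is bounded: use $T(\mu)\le\min(1,C\mu^\alpha)$ if $\alpha\le1$, and $\int_0^\infty T(\mu)\mu^{-2}\dd\mu=\E\xi$ if $\alpha>1$. This proves \eqref{eq:PhiH}. The same proof applies to $\Phi_0$, and homogeneity removes the restriction on $r$.

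By this equicontinuity, it suffices to check \eqref{eq:PhiA} for fixed $y$ with $\Im y>0$. For $\alpha\ne1$ this is dominated convergence. For $\alpha=1$, the bound $T(\mu)\le\min(1,C\mu)$ gives $\Phi(ry)=ry\int_r^1T(\mu)\mu^{-2}\dd\mu+O(r)$. By Lemma \ref{lem:tail}, the last integral is equivalent to $\fm^{-1}D(1)\log(1/r)$, and $D(1)=\E A$.
\end{proof}

\subsection{Proof of Proposition \ref{p:gas}}

For $\alpha<\infty$, define
\[
n_0(\mu):=\E\big[T_0(\mu R_1)-T_0(\mu R_2)\big].
\]
By \eqref{eq:holder}, the integrand is non-negative and at most $C\mu^\alpha R_1^{\alpha-\vartheta}$, which is integrable. So $n_0$ is continuous and homogeneous, and by \eqref{eq:R} its coefficients are $K(s_j)$. If $\alpha<1$, Fubini's theorem gives
\[
\Psi_0(\lambda)=\E\big[\Phi_0(\lambda R_1)-\Phi_0(\lambda R_2)\big].
\]
By Lemma \ref{lem:Phi}, this integrand is bounded by $C|\lambda|^\alpha R_1^{\alpha-\vartheta}$. Hence $\Psi_0$ is continuous on $\Cp$.

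\smallskip
\noindent\underline{Proof of \eqref{eq:gasPsi}.} Let $J_\lambda:=\Phi(\lambda t)-\Phi(\lambda(t-B))$, so that $\Psi(\lambda)=\E J_\lambda$ by Lemma \ref{lem:id}. For small $\lambda$ we have
\[
|J_\lambda|\le C\omega(|\lambda|)\,\hat t^{\,\bar a-\vartheta}.
\]
Indeed, if $|\lambda t|\le2r_1$, this is \eqref{eq:PhiH} with $r=C|\lambda|\hat t$. Otherwise, the bound on $\Phi'$ gives $|J_\lambda|\le C|\lambda|$. By Lemma \ref{lem:mom}, the variables $J_\lambda/\omega(|\lambda|)$ are therefore uniformly integrable.

Take any sequence $\lambda\to0$. By Lemma \ref{lem:mom} and Skorokhod's representation, we may assume that $(t,t-B)\to(R_1,R_2)$ almost surely. If $\alpha<1$, Lemma \ref{lem:Phi} gives
\[
J_\lambda=\Phi_0(\lambda R_1)-\Phi_0(\lambda R_2)+o(|\lambda|^\alpha)
\]
almost surely, and hence also in $L^1$. If $\alpha\ge1$, the same argument gives $\Psi(\lambda)\sim c\,\E[B]\,\lambda\,\omega(|\lambda|)/|\lambda|$. Here $c=\E[A]/\fm$ for $\alpha=1$, and $c=\E\xi=\E[A]/(1-\E Z)$ for $\alpha>1$. Since $\E B=\E[w_1]\E[u^{-1}]$, the constant $c\,\E B$ equals $K$ in the first case and $K'$ in the second.

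\smallskip
\noindent\underline{Proof of \eqref{eq:n}.} Fix a small $\mu>0$ at which $n$ is defined, and let $\lambda\to-\mu$ vertically from above. Along a subsequence, the law of $\eta$ converges on the Riemann sphere to a law $\nu$ that is stationary for $g_{-\mu}$.

We claim that $\nu$ is carried by $\R\cup\{\infty\}$. The maps $g_{-\mu}$ are real homographies with positive determinant, so they act isometrically on each open half-plane for the hyperbolic distance. If $\nu$ charged one of these half-planes, its normalized restriction would be stationary. Let $\eta_0$ have this law, let $G_k$ be a composition of $k$ independent maps, and fix a point $o$ of the half-plane. Then
\[
\mathrm{dist}(o,G_ko)\le\mathrm{dist}(o,G_k\eta_0)+\mathrm{dist}(\eta_0,o),
\]
and the right side is tight. However, the left side is twice the logarithm of the norm of the unimodular matrix of $G_k$, up to a bounded error. It is thus equivalent to $4kL_\gamma(\iota\sqrt\mu)$. This is a contradiction, because $L_\gamma$ is close to $\log\gamma>0$ near the origin.

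By Lemma \ref{lem:Phi}, $J_\lambda$ is a bounded continuous function of $(\lambda t,\lambda B)$ that tends to zero as $\lambda t\to\infty$. We may therefore pass to the limit in Lemma \ref{lem:id}. Taking imaginary parts, we get
\[
n(\mu)=\E\big[T(\mu t)-T(\mu(t-B))\big],\qquad \eta\sim\nu,
\]
where the integrand is zero at $t=\infty$. It also vanishes for $t\le0$ and for $\mu t\ge2r_1$. So by \eqref{eq:holder} with $a=\alpha$, it is at most $C\mu^\alpha\hat t^{\,\alpha-\vartheta}$. Lemma \ref{lem:mom} applies to $\nu$, and gives uniform integrability and convergence in law as $\mu\to0$. Since $T=T_0+o(\mu^\alpha)$, we conclude as before. \qed

\begin{remark}
The Herglotz representation of $\Psi$, together with $0\le\Im\Psi\le\pi$ and $\Psi(0^+)=0$, gives $\Psi=\cS n$. Assume that the disorder is not arithmetic and that $\alpha$ is finite and not an integer. Expanding $\lambda/(\lambda+\mu)$ and using \eqref{eq:n}, we obtain as $\lambda\searrow0$
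\[
\Psi(\lambda)=\sum_{1\le k<\alpha}(-1)^{k-1}\lambda^k\int_0^\infty\frac{n(\mu)}{\mu^{k+1}}\dd\mu+\Big(\frac{\pi K}{\sin\pi\alpha}+o(1)\Big)\lambda^\alpha.
\]
This is the analog, for the matrices \eqref{eq:matrix}, of the expansion predicted in \cite{DH} for the Ising chain. For $\alpha>1$, only bounds on the corresponding singular term were obtained in \cite{Ha}.
\end{remark}

\section{Proof of the main results}

By symmetry, we take $H_1,H_2\ge0$.

\subsection{Proof of Theorem \ref{th:two}}

Formula \eqref{eq:Delta} is \eqref{eq:crit} at $z=2\iota\sinh H_2$.

For small $s>0$, let $\Lambda(s):=\sigma^2/(\log(1/2s)+\kappa)$, and let $\Lambda(0):=0$. This function is increasing and $\Lambda(\rho)=H_1$. Put $\ell:=\log(1/r)$ and $p:=H_2/r\in[0,1]$. By \eqref{eq:crit}, uniformly in $0<s\le2$ and in $p$,
\[
\cL(rs,H_2)=\Lambda(r|s+\iota p|)+o(\ell^{-2}),\qquad \cL(rs,0)=\Lambda(rs)+o(\ell^{-2}).
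\]
Moreover, $\sigma^{-2}\ell^2(\Lambda(rs)-\Lambda(r))$ tends to $\log s$ locally uniformly, and it is bounded by $C|\log s|$ for $s\le3$.

In particular $\cL(2r,H_2)>\Lambda(r)\ge H_1$. By monotonicity, the maximum in \eqref{eq:F} then equals $\cL(\theta,H_2)$ for all $\theta\ge2r$. Applying \eqref{eq:cauchy} with $\delta=2r$, we get
\[
\pi\big(F(H_1,H_2)-F(0,0)\big)=\int_0^{2r}\big(\max[\cL(\theta,H_2),H_1]-\cL(\theta,0)\big)\dd\theta+\int_0^{H_2}\Im\Omega(2\sin(2r+\iota y))\,\dd y.
\]
Note that $\max(r|s+\iota p|,\rho)=r\max(|s+\iota p|,1)$, since either $\rho=r$ or $p=1$. We use the estimates above in the first integral and \eqref{eq:critC} in the second. The right side equals $\sigma^2r\ell^{-2}(I(p)+o(1))$, uniformly in $p$, where
\[
I(p):=\int_0^2\big(\log^+|s+\iota p|-\log s\big)\dd s+\int_0^p\arg(2+\iota y)\,\dd y.
\]
If $\log^+$ were replaced by $\log$, this expression would equal $\pi p/2$, by Cauchy's theorem for the logarithm on $[0,2]+\iota[0,p]$. Hence
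\[
I(p)=\frac{\pi p}2-\int_0^{\sqrt{1-p^2}}\log|s+\iota p|\,\dd s=\sqrt{1-p^2}+p\arcsin p.
\]
Since $I\ge1$, this proves \eqref{eq:two}. \qed

\subsection{Proof of Theorem \ref{th:F}}

Taking $H_2=0$ in \eqref{eq:two} and using $\log(1/\rho)\sim\sigma^2/H_1$ gives \eqref{eq:main}.

For the derivatives, let $\chi(w):=\sigma^2/\Omega(2\sin e^{-w})$. By Proposition \ref{p:crit}, $\chi(w)=w+\kappa-\log2+o(1)$ as $\Re w\to\infty$, uniformly for $|\Im w|\le1$. By Rouch\'e's theorem, $\chi$ has a holomorphic inverse on $\{|\Im y|<1/2,\ \Re y>y_1\}$ for some $y_1$. This inverse is real on the real axis and satisfies $\chi^{-1}(y)=y-\kappa+\log2+o(1)$. By \eqref{eq:Finv},
\[
\partial_{H_1}F(H_1,0)=\frac1\pi\cL^{-1}(H_1)=\frac1\pi e^{-\chi^{-1}(\sigma^2/H_1)}=\frac{e^\kappa}{2\pi}\,e^{-\sigma^2/H_1}\,Q(\sigma^2/H_1),
\]
where $Q$ is holomorphic and tends to $1$ in the half-strip. By Cauchy's estimates, all derivatives of $Q$ tend to zero along the real axis. Each further differentiation in $H_1$ therefore multiplies the leading term by $\sigma^2/H_1^2$. All derivatives of the even function $F(\cdot,0)$ thus tend to zero at the origin, so it is $C^\infty$ there. It is not analytic, because it is not constant near the origin. \qed

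\subsection{Proof of Theorem \ref{th:gas}}

By \eqref{eq:Psi}, $\cL_\gamma(\theta,0)-\log\gamma=\frac12\Psi(4\sin^2\theta)$. By continuity of $L_\gamma$, the quantity $d(H_2)$ is the limit of $\frac12\Re\Psi(\lambda)$ as $\lambda\to-4\sinh^2H_2$ from above. Since \eqref{eq:gasPsi} is uniform in $\arg\lambda$, it applies to this limit.

If $\alpha>1$, we get $\cL_\gamma(\theta,0)-\log\gamma\sim2K'\theta^2$. If $\alpha=1$, we get $\cL_\gamma(\theta,0)-\log\gamma\sim4K\theta^2\log(1/\theta)$. In both cases $d(H_2)$ is equivalent to the same expression at $\theta=H_2$, with the opposite sign. Inverting and using \eqref{eq:Finv} gives (1) and (2).

Let $\alpha<1$ and $\psi(\theta):=\frac12\Psi_0(4\theta^2)$. Since $n_0\ge0$ is not identically zero, $\psi$ is positive, continuous and strictly increasing on $(0,\infty)$. By homogeneity, $\log\psi^{-1}(e^x)$ is the sum of a linear function and a continuous periodic one, so it is uniformly continuous. Thus $\cL_\gamma^{-1}(\log\gamma+y)\sim\psi^{-1}(y)$, and
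\begin{equation}\label{eq:fd}
f(\eps)\sim\frac1\pi\int_0^\eps\psi^{-1}(y)\,\dd y,\qquad d(H_2)=\tfrac12\Re\Psi_0(-4H_2^2)+o(H_2^{2\alpha}).
\end{equation}
For $0<\Re s<1$, the operator $\cS$ maps $\mu^s$ to $\pi\lambda^s/\sin\pi s$. In the non-arithmetic case, $\Psi_0(\lambda)=\pi K\lambda^\alpha/\sin\pi\alpha$, and \eqref{eq:fd} gives (3).

In the arithmetic case, \eqref{eq:fd} defines $P_1$ and $P_2$, and homogeneity gives their periods. The function $\mu\mapsto\Psi_0(e^{\iota\phi}\mu)$ has coefficients $\pi K(s_j)e^{\iota\phi s_j}/\sin\pi s_j$ for $0\le\phi<\pi$, and by continuity also for $\phi=\pi$. So $\mu\mapsto\Re\Psi_0(-\mu)$ has coefficients $\pi K(s_j)\cot\pi s_j$. The case $j=0$ gives the mean of $P_2$. As the cotangent has only real zeros, $P_2$ is constant if and only if $K(s_j)=0$ for all $j\ne0$. The function $P_1$ is constant if and only if $\psi$ is a pure power, which is the same condition.

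Finally, $u$ and $v$ are independent and $\log(v/u)\in h\Z$, so $\log u$ lies in a single coset of $h\Z$. Hence $|\E u^{-s_j}|=\E u^{-\alpha}>0$, and $K(s_j)=0$ if and only if $D(s_j)=0$. The Appendix gives an example with $D(s_1)\ne0$. \qed

\subsection{Proof of Theorem \ref{th:inside}}

By \eqref{eq:Fn} and \eqref{eq:n},
\[
F_\gamma(0,H_2)-F_\gamma(0,0)=\frac12\int_0^{H_2}n_0(4y^2)\,\dd y+o(H_2^{1+2\alpha}).
\]
In the non-arithmetic case $n_0(\mu)=K\mu^\alpha$. In the arithmetic case $n_0$ is non-negative, homogeneous and not identically zero, so the integral is $H_2^{1+2\alpha}$ times a positive continuous periodic function of $\log H_2$. \qed

\appendix
\section{A model with oscillating amplitudes}

Let $w_1=1$, let $w_2=e^{\pm h/2}$ with probability $1/2$ each, and let $\gamma=e^{h/4}$. Then $h^{-1}\log Z$ takes the values $-3,-1,1$ with probabilities $\frac14,\frac12,\frac14$, so the disorder is arithmetic with span $h$. We have $\alpha=h^{-1}\log x_*$, where $x_*>1$ solves $x^{-3}+2x^{-1}+x=4$. In particular $\alpha<1$ for large $h$.

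Let $(S_l)$ be the random walk with these integer steps, and let $M:=\max_{l\ge1}S_l$. The walk has negative drift, so $M$ is a finite integer and $\P(M<0)>0$. We can realize $Z\xi$ as $Y_h:=\sum_{l\ge1}e^{hS_l}$. As $h\to\infty$, almost surely,
\[
h^{-1}\log Y_h\to M,\qquad h^{-1}\log(1+Y_h)\to\max(M,0).
\]
Since $hs_1=\log x_*+2\pi\iota$ and $M$ is an integer, it follows that
\[
(1+Y_h)^{s_1}-Y_h^{s_1}\to x_*^{\max(M,0)}-x_*^M=(1-x_*^M)_+.
\]
For $\alpha\le1$, the modulus of the left side is at most $|s_1|\int_0^1y^{\alpha-1}\dd y=|s_1|/\alpha$, which does not depend on $h$. By bounded convergence, $D(s_1)\to\E(1-x_*^M)_+>0$. Hence, for all large $h$, neither $P_1$ nor $P_2$ is constant.

\begin{thebibliography}{99}
\bibitem{BBE} M. Babillot, P. Bougerol, L. Elie, \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. 25 (1997), 478--493.
\bibitem{BV} C. Bocker-Neto, M. Viana, \emph{Continuity of Lyapunov exponents for random two-dimensional matrices}, Ergodic Theory Dynam. Systems 37 (2017).
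\bibitem{BL} P. Bougerol, J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.
\bibitem{Br} S. Brofferio, \emph{How a centred random walk on the affine group goes to infinity}, Ann. Inst. H. Poincar\'e Probab. Statist. 39 (2003).
\bibitem{BBD} S. Brofferio, D. Buraczewski, E. Damek, \emph{On the invariant measure of the random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Inst. H. Poincar\'e Probab. Statist. 48 (2012), 377--395.
\bibitem{C1} O. Collin, \emph{On the large interaction asymptotics of the free energy density of the Ising chain with disordered centered external field}, arXiv:2403.19626.
\bibitem{C2} O. Collin, \emph{Further results on the free energy of the random field Ising chain in the case of centered disorder}, arXiv:2511.18912.
\bibitem{CGGH} O. Collin, G. Giacomin, R. L. Greenblatt, Y. Hu, \emph{On the Lyapunov exponent for the random field Ising transfer matrix, in the critical case}, arXiv:2501.08797.
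\bibitem{DSS1} J. De Moor, C. Sadel, H. Schulz-Baldes, \emph{Footprint of a topological phase transition on the density of states}, arXiv:2303.09816.
\bibitem{DSS2} J. De Moor, C. Sadel, H. Schulz-Baldes, \emph{Scaling of the Lyapunov exponent at a balanced hyperbolic critical point}, arXiv:2411.11063.
\bibitem{DH} B. Derrida, H. J. Hilhorst, \emph{Singular behaviour of certain infinite products of random $2\times2$ matrices}, J. Phys. A 16 (1983), 2641--2654.
\bibitem{DS} F. Dorsch, H. Schulz-Baldes, \emph{Pseudo-gaps for random hopping models}, arXiv:1907.11492.
\bibitem{ESZ} N. Enriquez, C. Sabot, O. Zindy, \emph{Limit laws for transient random walks in random environment on $\Z$}, Ann. Inst. Fourier 59 (2009).
\bibitem{Fe} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{GGG} G. Genovese, G. Giacomin, R. L. Greenblatt, \emph{Singular behavior of the leading Lyapunov exponent of a product of random $2\times2$ matrices}, arXiv:1602.03633.
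\bibitem{GG} G. Giacomin, R. L. Greenblatt, \emph{Lyapunov exponent for products of random Ising transfer matrices: the balanced disorder case}, ALEA 19 (2022), 701--728.
\bibitem{Go} C. M. Goldie, \emph{Implicit renewal theory and tails of solutions of random equations}, Ann. Appl. Probab. 1 (1991), 126--166.
\bibitem{Gr} A. K. Grincevi\v cius, \emph{One limit distribution for a random walk on the line}, Lithuanian Math. J. 15 (1975).
\bibitem{Ha} B. Havret, \emph{Regular expansion for the characteristic exponent of a product of $2\times2$ random matrices}, arXiv:1804.06166.
\bibitem{Ke} H. Kesten, \emph{Random difference equations and renewal theory for products of random matrices}, Acta Math. 131 (1973), 207--248.
\bibitem{MW} B. M. McCoy, T. T. Wu, \emph{Theory of a two-dimensional Ising model with random impurities. I. Thermodynamics}, Phys. Rev. 176 (1968), 631--643.
\bibitem{MT} Q. Moulard, F. Toninelli, \emph{Dimers with layered disorder}, arXiv:2507.11964 (July 2025).
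\bibitem{Mu} N. I. Muskhelishvili, \emph{Singular integral equations}, Noordhoff, 1953.
\end{thebibliography}

\end{document}
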